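# Decomposition Theory for C-RASP with Positional Encodings and Bidirectional Counting

Claude

*Autonomous unpublished manuscript*

## Abstract

C-RASP is a logic of prefix counts whose languages come with a length-generalization guarantee for transformers. Yang et al. (2026) showed that membership of a regular language in C-RASP is decidable in polynomial time, and left the case of positional encodings open. We solve that case. For C-RASP with periodic predicates, local predicates, or both, we characterize the regular languages exactly and decide membership in time polynomial in the size of a DFA. The characterization uses bounded counters twisted by roots of unity. It finds the right modulus even when neither the periods of the automaton nor the groups of its monoid reveal it. We then allow counting over suffixes as well. This yields an exact characterization of the regular languages of two-variable majority logic, for which only partial bounds were known. With or without positional predicates, membership in this logic is decidable in time polynomial in the size of the syntactic monoid.

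## 1 Introduction

Which automata can a transformer track on long inputs, once it is told where each token sits? One approach to this question goes through C-RASP, a logic that compares counts over prefixes (Yang and Chiang, 2024). Huang et al. (2025) added *periodic* and *local* positional predicates to it. They proved that an idealized learner with absolute positional encodings length-generalizes on every program of this extension (their Theorems 7 and 9).

The two kinds of predicate act differently. Neither $(a+bb)^*$ nor $(ab+aabb)^*$ is in plain C-RASP. The first becomes definable with periodic predicates but not with local ones, and the second behaves the opposite way. We give a test that settles every such case.

The closest work is that of Yang et al. (2026). They identified the regular languages of plain C-RASP with wreath products of bounded Dyck monoids and gave a polynomial-time membership test. They list positional encodings as an open problem that needs further techniques. General results on adding positional predicates do not close this gap, since they require more of the base logic than a membership test (Dartois and Paperman, 2014; Place et al., 2018).

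There is also an older question. Counting in both directions gives the two-variable majority logic $\widehat{\mathsf{MAJ}}_2[<]$ (see Yang et al., 2025). Krebs (2008) and Behle et al. (2009) studied its regular languages, and the latter obtained a necessary equation and upper and lower bounds on the class of monoids. We know of no earlier exact characterization or decision procedure.

We answer both questions with one construction.

| Logic | Regular membership before | This paper |
|---|---|---|
| C-RASP | polynomial (Yang et al., 2026) | recovered as a special case |
| C-RASP with periodic, local, or both | open | polynomial in the DFA |
| $\widehat{\mathsf{MAJ}}_2[<]$ | partial bounds (Behle et al., 2009) | polynomial in the monoid |
| $\widehat{\mathsf{MAJ}}_2[<]$ with periodic, local, or both | open | polynomial in the monoid |

Several ideas come from earlier work. Refining a strongly connected component by bounded counters, and pumping a loop to saturate the other counters, are due to Yang et al. (2026). The refinement resembles the computation of pro-$p$ closures by Margolis et al. (2001). Our bidirectional lower bound develops the method of Krebs (2008) and Behle et al. (2009), which isolates a region where thresholds are constant. Our bidirectional construction factorizes words as is usual for two-variable logics (Thérien and Wilke, 1998; Tesson and Thérien, 2005). The new ingredients are the twisted cocycles of Section 3, the density lemma that proves them complete, and the criterion of Section 4.

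## 2 Algebraic Preliminaries

### 2.1 Basics: Automata and Monoids

A *component* $W$ is a strongly connected component of a DFA, together with the transitions that stay inside it. We write $qa$ for the successor of $q$, which is undefined if the transition leaves $W$. The *period* of $W$ is the gcd of its cycle lengths.

We write $h\colon\Sigma^*\to M$ for the syntactic morphism of a regular language $L$, and $\mathcal R,\mathcal L,\mathcal J$ for Green's relations. Each $\mathcal R$-class is a component of the automaton on $M$ with transitions $s\mapsto s\,h(a)$. We use these standard facts about finite monoids (Pin).

- If $s\le_{\mathcal R}t$ and $s\mathrel{\mathcal J}t$, then $s\mathrel{\mathcal R}t$.
- If $s\mathrel{\mathcal J}t$, then $s\mathrel{\mathcal R}s'\mathrel{\mathcal L}t$ for some $s'$.
- If $s$, $t$ and $st$ lie in one $\mathcal J$-class, each $\mathcal R$-class inside it contains an idempotent.
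- For an idempotent $e$, the units of $eMe$ are its elements that are $\mathcal J$-equivalent to $e$. If $e$ is in the minimal ideal, $eMe$ is a group.

### 2.2 Background: C-RASP and Its Extensions

A word $w_1\cdots w_n$ is presented with markers $\vdash$ and $\dashv$ at positions $0$ and $n+1$.

**Definition 1 (The logics).** Let $\Pi\subseteq\{\mathsf{periodic},\mathsf{local}\}$. Formulas of the *causal* logic $\mathsf{C\text{-}RASP}[\Pi]$ are built from tests of the current symbol, Boolean connectives, and *comparisons*
$$\sum_j \mu_j\,\overleftarrow{\#}[\phi_j]\ge c\qquad(\mu_j,c\in\mathbb Z).$$
Here $\overleftarrow{\#}[\phi]$ counts the earlier positions that satisfy $\phi$.

- If $\mathsf{periodic}\in\Pi$, a formula may test the position modulo any constant.
- If $\mathsf{local}\in\Pi$, it may use $\mathbf Y\phi$, which says that the previous position exists and satisfies $\phi$.

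In the *bidirectional* logic $\mathsf{C\text{-}RASP}^{\leftrightarrow}[\Pi]$, comparisons may also contain terms $\nu_j\overrightarrow{\#}[\phi_j]$, which count later positions. There $\mathsf{local}$ also provides the next-position operator $\mathbf X$. A word is accepted if the formula holds at $\dashv$.

The logic $\mathsf{C\text{-}RASP}^{\leftrightarrow}[\emptyset]$ defines the same languages as $\widehat{\mathsf{MAJ}}_2[<]$. Appendix A compares conventions.

## 3 Decomposition Theory with Positional Encodings

Fix $\Pi$ and a component $W$. We compute the pairs of states of $W$ that a formula cannot keep apart on long runs.

### 3.1 Cocycles

If $\mathsf{periodic}\in\Pi$, let $d$ be the period of $W$ and let $\Lambda$ be the set of all complex roots of unity. Otherwise let $d=1$ and $\Lambda=\{1\}$. Choose a *phase* map $\theta\colon W\to\mathbb Z/d$ with $\theta(qa)=\theta(q)+1$.

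Let $P\subseteq W^2$ be reflexive and symmetric. A *$P$-tuple* is a tuple of states whose entries are pairwise related by $P$. A *$P$-path* is a sequence of $P$-tuples, each obtained from the preceding one by reading the same letter in all coordinates.

**Definition 2 (Persistence).** If $\mathsf{local}\in\Pi$, a $P$-tuple is *persistent* when it lies on a bi-infinite $P$-path. Otherwise every $P$-tuple is persistent. The set of persistent pairs is $P^\circ$.

Suppose the state is known up to $P$. Consider a counter whose increments depend only on what is known, and whose value is determined by the state. The difference between its values at two related states does not change when both read the same letter. If increments are weighted by powers of a root of unity, the difference rotates instead.

**Definition 3 (Cocycle).** A *$\lambda$-cocycle* on $P$ is a map $D\colon P\to\mathbb C$ such that:

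- **(C1)** $D(qa,q'a)=\lambda D(q,q')$ whenever both pairs are in $P$.
- **(C2)** $D(q,q'')=D(q,q')+D(q',q'')$ for every persistent $P$-triple $(q,q',q'')$.

**Definition 4 (Confusion relation).** Let $Z(P)$ be the set of pairs in $P$ at which every $\lambda$-cocycle vanishes, for every $\lambda\in\Lambda$. Put
$$P_0=\{(q,q'):\theta(q)=\theta(q')\}^\circ,\qquad P_{t+1}=Z(P_t)^\circ .$$
The limit of this decreasing sequence is $P(W)$. If $W$ has no transitions, set $d=1$ and let $P(W)$ be the diagonal.

Every pair of $P_t$ is persistent for $P_t$. So (C2) gives $D(q,q)=0$ and $D(q',q)=-D(q,q')$, and each $P_t$ is reflexive and symmetric. If $\mathsf{local}\notin\Pi$, induction shows that $P_t$ is an equivalence relation. It also shows that $(q,q')\in P_t$ implies $(qa,q'a)\in P_t$ whenever both successors exist.

### 3.2 Worked Examples

Theorem 5 below says that a language is causally definable exactly when its confusion relations are diagonal. In each example we ignore the sink state.

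**The language $(a+bb)^*$.** The letter $a$ fixes state $0$, and $b$ swaps $0$ and $1$. The pair $(0,1)$ is persistent, and $-D(0,1)=D(1,0)=\lambda D(0,1)$. A nonzero cocycle exists exactly for $\lambda=-1$. So the language is definable if and only if $\mathsf{periodic}\in\Pi$. The corresponding counter adds the $b$'s at even positions and subtracts those at odd positions.

**The language $(ab+aabb)^*$.** The transitions are $0\xrightarrow{a}1\xrightarrow{a}2\xrightarrow{b}3\xrightarrow{b}0$ and $1\xrightarrow{b}0$. States $1$ and $3$ have the same phase and merge under $b$, so (C1) forces $D(1,3)=0$. Without $\mathsf{local}$ this pair is never removed. With $\mathsf{local}$, no cycle of pairs avoids the diagonal, so $P_0$ is already diagonal. The language is definable if and only if $\mathsf{local}\in\Pi$.

**A hidden modulus.** For an odd prime $p$, let $L_p=(c+a^{p-2}(a+b)b)^*$, with states $0,\dots,p-1$. The letter $a$ sends $j$ to $j+1$ for $j\le p-2$. The letter $b$ sends $p-2$ to $p-1$ and $p-1$ to $0$, and $c$ fixes $0$. The period is $1$. No cycle of pairs avoids the diagonal, so the syntactic monoid has no nontrivial group.

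Take $\Pi=\{\mathsf{periodic}\}$. By (C1), $D(j,j+1\bmod p)=\lambda^jD(0,1)$, and then (C2) gives
$$(1+\lambda+\dots+\lambda^{p-1})D(0,1)=0.$$
Thus all cocycles vanish unless $\lambda$ is a primitive $p$-th root of unity. For such $\lambda$, the cocycle $D(i,j)=\lambda^j-\lambda^i$ separates all states. So $L_p\in\mathsf{C\text{-}RASP}[\mathsf{periodic}]$, and every defining formula uses a modulus divisible by $p$ (Remark 17).

### 3.3 Characterization and Decision Procedure

**Theorem 5.** *For every $\Pi$, a regular language is in $\mathsf{C\text{-}RASP}[\Pi]$ if and only if $P(W)$ is the diagonal for every component $W$ of its minimal DFA.*

For correctness, we turn each cocycle into a counter that formulas can maintain (Appendix C). For completeness, we show that after a suitable long prefix every counter is either saturated or blind to $P(W)$. A Fourier transform in the position reduces arbitrary periodic weights to the cocycles above (Appendix D).

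The definition ranges over infinitely many $\lambda$, and formulas may use windows and moduli of any size. Still, the procedure needs only pairs and triples of states, and roots of unity of order at most $2|W|^4$ (Appendix E).

**Theorem 6.** *For every $\Pi$, whether a given DFA accepts a language in $\mathsf{C\text{-}RASP}[\Pi]$ is decidable in polynomial time.*

For $\Pi=\emptyset$ this gives back the decidability theorem of Yang et al. (2026). Our proof does not rely on it.

## 4 Decomposition Theory for Bidirectional Counting

A bidirectional formula can tolerate some confusion between states, because it can inspect suffixes and compute total counts modulo constants. We now measure how much.

### 4.1 Signatures

Let $e\in M$ be idempotent. View its $\mathcal R$-class $R$ as a component, with $\theta(e)=0$. Let $H\subseteq R$ be the group of units of $eMe$.

For $g\in H$ and $q\in R$, reading a word for $q$ from $e$ and from $g$ shows that $\theta(gq)=\theta(g)+\theta(q)$. Hence $H_0=\{g\in H:\theta(g)=0\}$ is a subgroup. It equals $H$ if $\mathsf{periodic}\notin\Pi$.

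**Definition 7 (Signature).** For $q\in eM$, the *signature* $[q]\colon Me\to H\cup\{0\}$ is given by $[q](y)=qy$ if $qy\in H$, and $[q](y)=0$ otherwise. Here $0$ is a new symbol.

We have $[q]\ne0$ exactly when $q\in R$. The group $H$ acts on signatures by left multiplication, freely on the nonzero ones. Letters act on the right by $(\sigma\cdot a)(y)=\sigma(h(a)y)$, so $[q]\cdot a=[q\,h(a)]$. The two actions commute.

### 4.2 Algebraic Characterization

**Theorem 8.** *For every $\Pi$, a regular language $L$ is in $\mathsf{C\text{-}RASP}^{\leftrightarrow}[\Pi]$ if and only if every idempotent in the syntactic monoids of $L$ and of its reversal satisfies:*

- **(A)** *$[q']\in H_0[q]$ for all $(q,q')\in P(R)$.*
- **(B)** *$H_0$ is abelian.*

*Given $M$ and the images of the letters, this is decidable in time polynomial in $|M|$ and $|\Sigma|$. In particular, definability in $\widehat{\mathsf{MAJ}}_2[<]$ is decidable.*

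For example, $(ab+bba)^*$ satisfies the necessary identity of Yang et al. (2026), but it is not definable even in $\widehat{\mathsf{MAJ}}_2[<]$. The idempotent $e=h(aabbb)$ is defined on just one live state. So $R$ is a copy of the four-state live component, and $H$ is trivial. A $1$-cocycle on $R^2$ comes from letter weights that sum to zero on both $ab$ and $bba$, so it vanishes. Thus $P(R)=R^2$. But $[q](e)\neq0$ only for $q=e$, so (A) fails.

## 5 Conclusion

The confusion relation determines the regular languages of eight counting logics. A causal formula exists when the relation is trivial. A bidirectional formula exists when, in both reading directions, confused states differ only by an abelian action on their signatures. We leave open whether the bidirectional test can be made polynomial in the size of a DFA, and how to compute the least depth of a defining formula.

## Appendix A: FAQ

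**Q: Are these the logics used in earlier papers?**

Yes, up to the treatment of the empty word. Strict and inclusive counts are interchangeable by a case distinction on the current position. A local count of Huang et al. (2025) is a finite sum of indicators of formulas $\mathbf Y^j\phi$, and their conditional terms are also removed by case distinction.

Truth values at $\vdash$ are constants in the causal logic. In the bidirectional logic, truth values at both markers can be recovered from total counts. Acceptance at $\dashv$ is the convention of Yang et al. (2026). With local operators or bidirectional counts, it is equivalent to acceptance at the last letter.

**Q: What follows for transformers?**

A positive answer in Theorem 6 gives the idealized guarantee of Huang et al. (2025). A negative answer proves that no program exists. That trained transformers then fail is an empirical hypothesis, and we report no experiments.

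## Appendix B: Basic Properties of the Logics

A formula *marks* a position if it holds there and nowhere else. The first position satisfying $\psi$ is marked by $\psi\wedge\overleftarrow{\#}[\psi]=0$.

**Lemma 9 (Closure).**

1. *A causal formula can be evaluated on the input after a marked position, which plays the role of $\vdash$. A bidirectional formula can be evaluated on the factor between two marked positions.*
2. *In the bidirectional logic, the truth value at a marked position is available at every position. The mirror image of every formula is expressible.*
3. *In the bidirectional logic, the number of letter positions satisfying a formula can be determined modulo any constant.*

*Proof.* For (1), restrict counts and local operators to the chosen interval, and treat its ends as markers. Shift periodic tests by the residue of the left end, which a count detects.

For (2), test whether some position is marked and satisfies the formula. To mirror a formula, exchange the two directions and adjust periodic tests using the residue of the position of $\dashv$.

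For (3), let $\psi$ be false at the markers, and let $T$ be its total count. The term $\overleftarrow{\#}[\psi]$ takes every value from $0$ to $T$. So for $0\le r<\ell$, we have $T\equiv r\pmod\ell$ exactly when some position satisfies $\ell\,\overleftarrow{\#}[\psi]+r=T$. ∎

The *view* at position $i$, with radius $k$ and modulus $m$, is $(w_{i-k}\cdots w_{i+k},\,i\bmod m)$, padded with blanks outside the input. An *atom* is a test of the view. Causal atoms ignore the symbols to the right of $i$.

**Lemma 10 (Normal form; cf. Yang et al., 2025).** *Every formula is equivalent to one built from atoms by Boolean connectives and comparisons. We may take $k=0$ if $\mathsf{local}\notin\Pi$, and $m=1$ if $\mathsf{periodic}\notin\Pi$.*

*Proof.* Away from position $0$, the operator $\mathbf Y$ commutes with Boolean connectives. Applied to an atom it gives an atom of larger radius. At the previous position, the two counts of $\phi$ are $\overleftarrow{\#}[\phi]-1_{\mathbf Y\phi}$ and $\overrightarrow{\#}[\phi]+1_\phi$. A case distinction therefore removes $\mathbf Y$ from a comparison, by induction on the nesting of comparisons. The operator $\mathbf X$ is symmetric. ∎

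## Appendix C: Correctness

### C.1 Tracking a Component

**Lemma 11 (Tracking).** *Let $s\in W$. There are formulas of $\mathsf{C\text{-}RASP}[\Pi]$ that assign a state $c_i\in W$ to each position $i\ge1$, with the following property. Whenever $q_i=s\,w_1\cdots w_{i-1}$ is defined in $W$, we have $(c_i,q_i)=(pz,p'z)$ for some $(p,p')\in P(W)$ and some word $z$.*

*Proof.* We may assume that $W$ has a transition. A *history* is a pair $(x,i)$, where $x$ is a left-infinite path in $W$ whose last state has phase $\theta(s)+i-1$. Write $x[K]$ for the state $K$ steps before the end of $x$. Fix a left-infinite path $x_1$ ending in $s$. While the input stays in $W$, position $i$ has the history $(x_1w_1\cdots w_{i-1},i)$.

An *observation* is a function on histories with finite range. It is *readable* if formulas give its value at every such position. Tuples and functions of readable observations are readable. If $\mathsf{local}\in\Pi$, so are the last letter and the previous value of a readable observation: use $\mathbf Y$, and a constant at position $1$.

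We also have a **summation rule**. Let $o$ be readable and let $V$ be a complex-valued observation. Suppose the increment $V(xa,i+1)-V(x,i)$ is a function of $(o(x,i),a)$, or a function of $o(xa,i+1)$. Then $V$ is readable. Indeed, its value is a constant plus a linear combination of counts. The coefficients lie in the additive group generated by the finitely many values of $V$. This group is free abelian, so in a basis each test $V=v$ is a conjunction of integer comparisons.

For each pair in $P_t\setminus Z(P_t)$, choose a cocycle that is nonzero there. Let $m$ be the lcm of $d$ and the orders of all the $\lambda$ involved. Then $i\bmod m$ is readable.

*Case 1: $\mathsf{local}\notin\Pi$.* We show that the $P_t$-class of $x[0]$ is readable. For $t=0$ it is determined by $i\bmod d$.

For the inductive step, let $\rho(q)$ be a fixed representative of the $P_t$-class of $q$. For each chosen $\lambda$-cocycle $D$ on $P_t$, put
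$$V(x,i)=\lambda^{-i}D(\rho(x[0]),x[0]).$$
Suppose two histories end in related states $q,q'$ and have $i\equiv i'\pmod m$. By (C2),
$$V(x,i)-V(x',i')=\lambda^{-i}D(q',q).$$
By (C1), this difference is unchanged when both read the same letter. So the increment of $V$ depends only on the class, the residue and the letter, and $V$ is readable. By the same equation, the class, the residue and these $V$ determine the $P_{t+1}$-class. Finally, let $c_i$ be the representative of the $P(W)$-class of $q_i$.

*Case 2: $\mathsf{local}\in\Pi$.* Say that $o$ *certifies $P$ with delay $K$* if any two histories with the same value of $o$ have the same last $K$ letters and satisfy $(x[K],x'[K])\in P$.

Given such an $o$, put $N=|W|^3$. Let $o^+$ record the last $2N+1$ values of $o$, the last $K+2N$ letters, and $i\bmod m$. It is readable if $o$ is. For any three histories with the same value of $o^+$, the triples at lags $K+2N,\dots,K$ form a $P$-path. Each half of this path repeats a triple, so the middle triple is persistent. In particular, $o^+$ certifies $P^\circ$ with delay $K'=K+N$. Starting from $o=i\bmod d$, we obtain a readable observation certifying $P_0$.

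Now let $o$ be readable and certify $P_t$. For each value of $o^+$, fix a history with that value. Let $\rho(x,i)$ be the state at lag $K'$ in the history fixed for $o^+(x,i)$. For each chosen cocycle, put
$$V(x,i)=\lambda^{-i}D(\rho(x,i),x[K']).$$
For two histories with the same value of $o^+$, persistence and (C2) give
$$V(x,i)-V(x',i')=\lambda^{-i}D(x'[K'],x[K']).$$
Suppose their one-step extensions also agree on $o^+$. The lagged pair then moves by a common letter within $P_t$, so the difference is unchanged by (C1). Hence the increment of $V$ is a function of the current and previous values of $o^+$, and $V$ is readable.

The tuple consisting of $o^+$ and these $V$ certifies $Z(P_t)$. Applying the construction $o\mapsto o^+$ to it certifies $P_{t+1}$. We eventually certify $P(W)$. Let $c_i$ be the last state of a fixed history with the observed value. ∎

### C.2 The Causal Logic

**Proposition 12.** *If $P(W)$ is diagonal for every component of a DFA, its language is in $\mathsf{C\text{-}RASP}[\Pi]$.*

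*Proof.* We treat the components in order of reachability. We construct formulas that say whether the run is in a component already treated, and if so give its state.

For the next component $W$ and each $s\in W$, the earlier formulas mark the position whose letter takes the run into $W$ at $s$. If $s$ is initial, this is position $0$. Apply Lemma 11 after that position. Since $P(W)$ is diagonal, $c_i$ is the true state up to and including the first position whose letter leaves $W$. That position is therefore the first one at which $c_iw_i$ is undefined, and it can be marked. After it, the run never returns to $W$. At $\dashv$ the formulas give the final state. ∎

### C.3 The Bidirectional Logic

**Proposition 13.** *If (A) and (B) hold for $L$ and its reversal, then $h^{-1}(s)\in\mathsf{C\text{-}RASP}^{\leftrightarrow}[\Pi]$ for every $s\in M$.*

*Proof.* Apply Lemma 11 to an $\mathcal R$-class $R$ containing an idempotent. By (A) and the commuting actions,
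$$[q_i]\in H_0[c_i]\quad\text{as long as the run stays in }R.\tag{1}$$

*Step 1: detecting an exit.* For each $r\in M$, we mark the first $i$ at which $r\,h(w_1\cdots w_i)$ leaves the $\mathcal R$-class of $r$.

Let $e$ be an idempotent in the minimal ideal of the submonoid $S=\{s:rs=r\}$. We claim that $rs\mathrel{\mathcal R}r$ if and only if $es\mathrel{\mathcal R}e$. If $es\mathrel{\mathcal R}e$, multiply on the left by $r$. Conversely, if $rst=r$, then $este$ lies in the group $eSe$, so $es\mathrel{\mathcal R}e$.

It thus suffices to track the run from $e$. By (1), it exits at the first $i$ with $[c_i]\cdot w_i=0$.

*Step 2: locating a $\mathcal J$-class.* Fix a $\mathcal J$-class $J$. By induction, assume that $h^{-1}(s)$ is definable for every $s$ strictly above $J$. By Lemma 9, we can test for these values on factors between marked positions.

Start with $b=0$ and $r=1$. In general $b$ is marked and $r=h(w_1\cdots w_b)$ is known. While $r$ is strictly above $J$, use Step 1 to mark the next position $\tilde b$ at which the $\mathcal R$-class of the prefix changes. If there is none, reject. The prefix before $\tilde b$ has image $\mathcal R$-equivalent to $r$, so the induction hypothesis determines that image. Multiplying by $h(w_{\tilde b})$ gives the new $r$, and we set $b=\tilde b$.

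There are at most $|M|$ rounds, so this is a finite case distinction. When it stops, $h(w)\in J$ holds exactly if $r\in J$ and there is no further exit. Thus $h^{-1}(J)$ is definable.

On words of $h^{-1}(J)$, we have marked the end $b$ of the shortest prefix with image in $J$, and we know its image $r$. The mirror construction marks the start $b'$ of the shortest suffix with image in $J$, and gives its image $l$. We take $b'=n+1$ if this suffix is empty.

*Step 3: computing the product.* If $b'\le b$, the suffix after $b$ has image strictly above $J$. That image is known by induction, and so is $h(w)$.

Otherwise, let $z$ be the factor strictly between $b$ and $b'$, and put $q=r\,h(z)$. The elements $q$, $l$ and $ql=h(w)$ all lie in $J$. Hence the $\mathcal R$-class $R$ of $r$ contains an idempotent $e$, and $q\in R$. Write $l=l't$ with $l'\mathrel{\mathcal L}e$. The choices of $e,l',t$ depend only on $r$ and $l$. Now $ql'\in eMe\cap J=H$, so $h(w)=[q](l')\,t$. It remains to compute $[q]$.

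Fix a representative of each $H_0$-orbit of signatures, and track the run on $z$ from $r$. By (1), at each position we know the representative $\sigma_i$ of the orbit of $[q_i]$. Write
$$[q_i]=g_i\sigma_i,\qquad \sigma_i\cdot z_i=\gamma_i\sigma_{i+1},\qquad g_i,\gamma_i\in H_0.$$
The element $\gamma_i$ is determined by $\sigma_i$ and $z_i$, and $g_1$ is determined by $r$. Since the action is free, $g_{i+1}=g_i\gamma_i$. By (B), the product of the $\gamma_i$ depends only on how often each value occurs, modulo $|H_0|$. Lemma 9(3) computes these numbers. This gives $[q]=g_{|z|+1}\sigma_{|z|+1}$. ∎

## Appendix D: Completeness

Fix a formula $\phi$ in normal form, with radius $k$ and modulus $m$. When we work with a component $W$, we enlarge $m$ to a multiple of $d$. Any two states of $W$ are then joined by a path whose length has any prescribed residue modulo $m$ compatible with their phases. For $m=1$ this is strong connectivity. Otherwise it holds because all sufficiently large lengths compatible with the period occur.

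### D.1 Window Graphs

A *window graph* is a finite strongly connected directed multigraph with at least one edge and the following data.

- Each vertex carries a word of length $2k$ and a residue modulo $m$.
- Each edge carries a word of length $2k+1$, whose prefix and suffix of length $2k$ are the words of its source and target.
- The residue increases by $1$ along each edge.

The *label* of an edge is the middle letter of its word. Inside input words and inside $h(\cdot)$, a path stands for its label.

Suppose a path occurs in an input, preceded by the first half of its first vertex's word and followed by the second half of its last vertex's word. Once its starting position is fixed, the view at each of its positions is determined by the edge there.

For an integer function $f$ on edges, let $f(u)$ be its sum along a path $u$. Call $f$ *balanced* if it sums to zero on closed paths. Equivalently, $f$ has a *potential* $U$, meaning that $f=U(\text{target})-U(\text{source})$ on each edge. A morphism $\pi\colon G\to\Gamma$ of window graphs is *dense* if $f$ is balanced whenever $f\circ\pi$ is.

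Let $F$ be the finite set consisting of the constant function $1$ and all functions
$$\sum_j(\mu_j-\nu_j)\,1_{S_j}.$$
Here $\mu_j,\nu_j$ are the coefficients of a comparison in $\phi$, with $\nu_j=0$ in the causal case, and the $S_j$ are arbitrary sets of edges of $\Gamma$. A closed path $u$ in $\Gamma$ is *generic* if $f(u)\ne0$ for every unbalanced $f\in F$.

**Lemma 14 (Generic loops).** *If $\pi$ is dense and $p$ is a closed path at a vertex $v$ of $G$, then $\pi(up)$ is generic for some nonempty closed path $u$ at $v$.*

*Proof.* For each unbalanced $f\in F$, density and strong connectivity give a closed path $u_f$ at $v$ with $f(\pi u_f)\ne0$. Put $u=\prod_f u_f^{n_f}$. Each $f(\pi(up))$ is a nonconstant affine function of the exponents. Some positive exponents avoid the zeros of all these functions. ∎

Let $W$ be a component with a transition, and put $P=P(W)$. Define a window graph $G_W$ as follows. Its vertices are the pairs $(x,i)$, where $x$ is a path of length $2k$ in $W$, $i\in\mathbb Z/m$, and the middle state of $x$ has phase $i\bmod d$. Its edges are given by paths of length $2k+1$. It is strongly connected by the remark on path lengths above.

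Identify two vertices, or two edges, when they have the same residue and their paths together form a $P$-path. The generated equivalence gives a quotient window graph $\pi\colon G_W\to\Gamma_W$.

**Lemma 15 (Density).** *The morphism $\pi\colon G_W\to\Gamma_W$ is dense.*

*Proof.* Let $f\circ\pi$ have a potential $V$. For a $P$-path $(x,x')$ of length $2k$ and a compatible residue $i$, put
$$\Delta=V(x,i)-V(x',i).$$
This value is unchanged when the window slides one step along a longer $P$-path, because the two edges traversed have the same image under $\pi$.

We claim that $\Delta$ depends only on $i$ and the middle pair $(q,q')$. This is clear if $k=0$. Otherwise $\mathsf{local}\in\Pi$, and every $P$-path extends in both directions. Given two windows with the same middle pair, splice the left half of the first to the right half of the second. Sliding $k$ steps to the left shows that the splice has the same $\Delta$ as the first. Sliding $k$ steps to the right shows that it has the same $\Delta$ as the second.

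So $\Delta(q,q',i)$ is defined for every $(q,q')\in P$. Set it to $0$ for incompatible $i$. Sliding gives $\Delta(qa,q'a,i+1)=\Delta(q,q',i)$ whenever both pairs are in $P$. Also, $\Delta$ is additive on persistent triples, since such a triple is the middle of a $P$-path of triples of length $2k$. Hence, for each $\lambda$ with $\lambda^m=1$,
$$D_\lambda(q,q')=\sum_{i\in\mathbb Z/m}\lambda^i\,\Delta(q,q',i)$$
is a $\lambda$-cocycle on $P$.

These $\lambda$ lie in $\Lambda$, and $Z(P)=P$. So every $D_\lambda$ vanishes, and Fourier inversion gives $\Delta=0$. Thus $V$ descends to a potential for $f$ on $\Gamma_W$. ∎

### D.2 The Causal Logic

**Proposition 16.** *If a component $W$ of the minimal DFA of $L$ has $(q,q')\in P(W)$ with $q\neq q'$, then $L\notin\mathsf{C\text{-}RASP}[\Pi]$.*

*Proof.* Let $\phi$ be any causal formula in normal form. Take a $P(W)$-path $(x,x')$ of length $2k$ ending in $(q,q')$. Write its label as $z_1z_2$ with $|z_1|=|z_2|=k$, and choose a compatible residue $i$.

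Fix a vertex $v$ of $G_W$, and a closed path $u$ at $v$ with $\pi(u)$ generic. Choose paths $\xi,\xi'$ in $G_W$ from $v$ to $(x,i)$ and $(x',i)$. Their images end at the same vertex of $\Gamma_W$. Let $X$ lead the DFA to the first state of the path at $v$, and then along the first half of that path. Let $Y$ be a suffix distinguishing $q$ from $q'$. For every $N$, exactly one of
$$X\,u^N\xi\,z_2Y\qquad\text{and}\qquad X\,u^N\xi'\,z_2Y$$
is in $L$. Call $z_2Y{\dashv}$ the *tail*. Corresponding positions of the two tails have the same view.

We show that each subformula $\psi$ has a bound $N_\psi$ and a set $S_\psi$ of edges of $\Gamma_W$ such that, for all $N\ge N_\psi$:

1. In both words, at path positions after the first $N_\psi$ copies of $u$, the formula $\psi$ holds exactly on the edges in $S_\psi$.
2. The formula $\psi$ has the same values on the two tails.

This is clear for atoms and is preserved by Boolean connectives. Consider a comparison $T\ge c$, and let $N'$ bound the constants of its subformulas. By causality, the value of $T$ after $N'$ copies is the same in both words and does not depend on $N$. From there to the start of the tail, its increments are given by some $f\in F$.

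If $f$ has a potential $U$, then $T$ equals a common constant plus $U$ at the current vertex. This gives (1). It also shows that $T$ has the same value at the start of both tails. Its increments on the tails agree by induction, which gives (2).

Otherwise $f(\pi u)\neq0$, so the value of $T$ at the ends of successive copies tends linearly to $+\infty$ or $-\infty$. Its variation within one copy, or after the last copy, is bounded independently of $N$. So the comparison has one constant value from some fixed copy onward, through both tails.

By (2), $\phi$ does not distinguish the two words for large $N$. So it does not define $L$. ∎

**Remark 17.** For a formula of modulus $m$, Lemma 15 and Proposition 16 use only cocycles with $\lambda^m=1$. For $L_p$, with $\Pi=\{\mathsf{periodic}\}$ and $p\nmid m$, all of these vanish on $W^2$. Both proofs then apply with $P=W^2$, so the formula does not define $L_p$.

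### D.3 The Bidirectional Logic

Assume now that $\phi$ is bidirectional and defines $L$. Choose $\omega\geq\max(k,1)$ so that $s^\omega$ is idempotent for all $s\in M$.

**Lemma 18 (Exchange).** *Let $u$ be a generic closed path in a window graph. Let $u'$ be a closed path at the same vertex that uses each edge as often as $u$ does. Then*
$$h(u)^\omega\,h(u')\,h(u)^\omega=h(u)^{\omega+1}.$$

*Proof.* Fix $X,Y\in\Sigma^*$ and consider $Xu^NY$, with $N\equiv1\pmod\omega$ large. A *variant* of this word replaces one copy of $u$ by $u'$.

An interval $I$ of consecutive copies is *calm* for $\psi$ if there is a set $S_\psi$ of edges such that, in the original word and in every variant whose replaced copy is in $I$:

1. Within $I$, the formula $\psi$ holds exactly on the edges in $S_\psi$.
2. Outside the replaced copy, $\psi$ has the same values as in the original word.

Subintervals of calm intervals are calm, and Boolean connectives preserve calmness. The interval omitting the first and last $\omega$ copies is calm for all atoms. This is because $|u|=|u'|$, and the $k$ letters on either side of each boundary between these copies are fixed by the base vertex.

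Suppose $I$ is calm for the formulas $\phi_j$ counted in a comparison. Each $\phi_j$ holds equally often in the replaced copy and in the original copy. So the comparison satisfies (2). Put
$$T(i)=\sum_j\mu_j\,|\{i'<i:\phi_j\text{ holds at }i'\}|+\sum_j\nu_j\,|\{i'\ge i:\phi_j\text{ holds at }i'\}|.$$
Within $I$, the term being compared differs from $T(i)$ by a function of the current edge. The increments of $T$ there are given by some $f\in F$. Its value at the start of $I$ is the same in all the words under consideration.

If $f$ is balanced, $T$ is a common constant plus a potential, and (1) holds on $I$.

Otherwise $f(u)=f(u')\ne0$. The values of $T$ at the starts of the copies form one nonconstant arithmetic progression, common to all these words. The variation within a copy is bounded. So we can remove at most $B$ consecutive copies, with $B$ independent of $N$, and leave the comparison constant on each remaining side. The longer side is calm and has at least $(|I|-B)/2$ copies.

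There are finitely many comparisons. For large $N$ we therefore obtain an interval of at least $\omega$ copies that is calm for $\phi$. Choose in it a copy with index $j\equiv1\pmod\omega$. By (2) at $\dashv$,
$$Xu^NY\in L\iff Xu^{j-1}u'u^{N-j}Y\in L.$$
Both $j-1$ and $N-j$ are positive multiples of $\omega$. So the middle factors have the two images in the statement. As $X$ and $Y$ were arbitrary, these elements of the syntactic monoid are equal. ∎

**Proposition 19.** *If $L\in\mathsf{C\text{-}RASP}^{\leftrightarrow}[\Pi]$, every idempotent $e\in M$ satisfies (A) and (B).*

*Proof.* If $R$ has no transitions, both conditions are trivial. Otherwise $e$ is the image of a nonempty word. Taking a power, choose $\hat e$ with $h(\hat e)=e$, of length at least $k$ and divisible by $m$. It labels a loop at $e$ in $R$.

*Condition (B).* Let $g,g'\in H_0$. Choose a word $z$ with $h(z)=g$. Since $\theta(g)=0$, there is a closed path $c$ at $e$ such that $p=\hat e\,c\,z\,\hat e$ has length divisible by $m$. We have $h(p)=g$. Define $p'$ similarly for $g'$.

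Join two cycles labelled $p$ and $p'$ at one vertex. Both labels begin and end with $\hat e$, so this is a window graph. Its identity morphism is dense. By Lemma 14, some $upp'$ is generic, and $h(u)\in H$. Apply Lemma 18 to $upp'$ and $up'p$. Cancelling in the group $H$ gives $gg'=g'g$.

*Condition (A).* Let $v$ be the vertex of $G_R$ with residue $0$ formed by the last $k$ and first $k$ edges of the loop $\hat e$. Consider a closed path at $e$ that begins and ends with this loop and has length divisible by $m$. It gives a closed path at $v$ with the same label. Conversely, every closed path $u$ at $v$ satisfies $e\,h(u)=e$.

Let $(q,q')\in P(R)$. Take a $P(R)$-path $(x,x')$ of length $2k$ ending in $(q,q')$, with label $z$. Choose paths $\xi,\xi'$ from $e$ to the first states of $x,x'$, both beginning with $\hat e$. Those states have the same phase, so we may arrange that $|\xi|\equiv|\xi'|\pmod m$.

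Fix $y_0\in Me$ with $q'y_0=e$, and let $y\in Me$ satisfy $qy=e$. Represent them by words $\hat y_0,\hat y$. Appending closed paths at $e$, followed by $\hat e$, does not change their images. So we may assume that
$$\xi z\hat y\qquad\text{and}\qquad\xi'z\hat y_0$$
label closed paths at $v$, each ending with $\hat e$.

Cut these paths in the middle of $z$, writing them as $p_1p_2$ and $p_3p_4$. The two cut vertices have the same image in $\Gamma_R$. Hence
$$p'=\pi(p_1)\pi(p_4)\pi(p_3)\pi(p_2)$$
is a closed path with the same edge counts as $\pi(p)$, where $p=p_1p_2p_3p_4$. Its label is $\xi z\hat y_0\,\xi'z\hat y$.

By Lemmas 14 and 15, choose $u$ with $\pi(up)$ generic. Lemma 18 gives
$$h(up)^\omega\,h(u)\,h(p')\,h(up)^\omega=h(up)^{\omega+1}.$$
Multiply on the left by $e$, and use $e\,h(u)=e\,h(p)=e$ and $h(p')=h(p')\,e$. The result is $e\,h(p')=e$, that is,
$$(qy_0)(q'y)=e.$$
Both factors lie in the finite monoid $eMe$, so both are units. Thus $q'y=g$, where $g=(qy_0)^{-1}$ does not depend on $y$. Moreover,
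$$\theta(g)=\theta(q')+|\hat y|=\theta(q)+|\hat y|=\theta(e)=0,$$
so $g\in H_0$.

Now let $y\in Me$ satisfy $qy=\gamma\in H$. Applying the above to $y\gamma^{-1}$ gives $q'y=g\gamma$. Since $P(R)$ is symmetric, $q'y\in H$ also implies $qy\in H$. Therefore $[q']=g[q]$. ∎

## Appendix E: Computability and the Main Results

**Lemma 20.** *The relation $P(W)$ is computable in time polynomial in $n=|W|$ and $|\Sigma|$.*

*Proof.* The sequence $P_t$ stabilizes within $n^2$ rounds. If $\mathsf{local}\in\Pi$, a tuple is persistent exactly when, in the graph of $P$-tuples, it is reachable from a cycle and can reach a cycle. We need this only for pairs and triples. It remains to compute $Z(P)$.

Conditions (C1) and (C2) form a linear system $A(\lambda)D=0$. It has at most $n^2$ unknowns and polynomially many rows, and its entries are integer polynomials of degree at most $1$. Fix a pair $(q,q')$, and let $A'$ be $A$ with the extra row $D(q,q')=0$. Some $\lambda$-cocycle is nonzero at this pair exactly when
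$$\operatorname{rank}A'(\lambda)>\operatorname{rank}A(\lambda).\tag{2}$$
If $\Lambda=\{1\}$, this is one test over $\mathbb Q$. Otherwise, let $r\le r'$ be the ranks of $A$ and $A'$ over the field of rational functions.

- If $r'>r$, then (2) holds outside the zeros of a nonzero minor of degree at most $n^2$. So it holds for $\lambda=\exp(2\pi\mathrm i/j)$ for some $j\le n^2+1$.
- If $r'=r$, any $\lambda$ satisfying (2) is a zero of a nonzero $r\times r$ minor of $A$. So it has degree at most $n^2$ over $\mathbb Q$. A root of unity of order $j$ has degree $\varphi(j)\ge\sqrt{j/2}$, whence $j\le2n^4$.

Conjugate roots give equal ranks. It therefore suffices to test one root of each order $j\le2n^4$. To do so, replace $\lambda$ by the companion matrix of the $j$-th cyclotomic polynomial, and scalars by scalar matrices. This multiplies both ranks by $\varphi(j)$ and gives integer matrices of polynomial size, whose ranks are computable in polynomial time. ∎

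*Proof of Theorems 5 and 6.* Propositions 12 and 16 give Theorem 5. For Theorem 6, minimize the DFA, compute its components and their phases, and apply Lemma 20. ∎

*Proof of Theorem 8.* Proposition 13 gives sufficiency. Proposition 19 gives necessity, since the reversal of a definable language is definable by Lemma 9. The syntactic monoid of the reversal is $M$ with its multiplication reversed. For each idempotent, the multiplication table gives $R$, $H_0$ and all signatures in polynomial time, and Lemma 20 gives $P(R)$. Conditions (A) and (B) are then checked directly. ∎
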